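\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Lipschitz stability of singular solutions]
{Lipschitz stability of singular solutions and a Gaussian bound for the two-dimensional Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yudovich's theory gives only H\"older dependence of a bounded vorticity on its initial value, with an exponent that decays exponentially in time. We prove that this loss does not occur at solutions on the torus whose level sets are Ahlfors regular, even when the velocity is not Lipschitz. The singular stationary solution of Bahouri and Chemin is one of them. At every such solution, the operator of Euler evolution is Lipschitz and differentiable from $L^1$ to negative H\"older spaces at all times. If the Ahlfors constant stays bounded, a perturbation of size $\varepsilon$ stays small for a time of order $\sqrt{\log(1/\varepsilon)}$, in place of $\log\log(1/\varepsilon)$, and no other solution can approach the given one in $L^1$ faster than $\exp(-Ct^2)$. The stability estimate also covers the inviscid limit.
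\end{abstract}

\maketitle

\section{Introduction and some upper bounds}

We study the Euler equation in the vorticity form
\begin{equation}\label{euler}
\dot\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\Delta^{-1}\theta=k*\theta,\qquad \theta(0)=\theta_0
\end{equation}
on the square torus $\T$. A dilation in space does not change the time variable, so we take the period equal to $1/2$. Then the distance $|z-z'|$ between any two points is less than $1/e$. All solutions below have zero average and are bounded by $2$ in absolute value. By Yudovich's theorem \cite{Y,MB}, such data generate a unique global solution $\theta(t)=\E_t\theta_0$. We will compare $\theta$ with a solution of
\begin{equation}\label{ns}
\dot{\tilde\theta}+\tilde u\cdot\nabla\tilde\theta=\nu\Delta\tilde\theta,\qquad \tilde u=k*\tilde\theta,\qquad \nu\geq 0.
\end{equation}
The main case is $\nu=0$.

The kernel satisfies
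\[
|k(z)|\lesssim|z|^{-1},\qquad |\nabla k(z)|\lesssim |z|^{-2},\qquad \operatorname{div}k=0 .
\]
Hence, with an absolute constant $L\geq1$,
\begin{equation}\label{ll}
|\tilde u(z,t)-\tilde u(z',t)|\leq L|z-z'|\log(1/|z-z'|),
\end{equation}
and the same is true for $u$. Let $X_{s,t}(z)$ solve $dX=\tilde u(X,t)\,dt+\sqrt{2\nu}\,dB_t$ with $X_{s,s}(z)=z$, where $B$ is a planar Brownian motion. For $\nu=0$, this is the area-preserving Euler flow.

\begin{lemma}\label{flow}
Let $s\leq t$, $0<r\leq 1/e$, and $d(t)=|X_{s,t}(z)-X_{s,t}(z')|$. Then
\begin{equation}\label{flow1}
d(t)\leq d(s)^{\exp(-L(t-s))},\qquad d(t)+r\leq (d(s)+r)\,e^{L(t-s)\log(1/r)}.
\end{equation}
\end{lemma}

\begin{proof}
The noise cancels in the difference of the two trajectories, so $|\dot d|\leq Ld\log(1/d)$. Integration gives the first bound. The second follows from $d\log(1/d)\leq (d+r)\log(1/r)$.
\end{proof}

The logarithm in \eqref{ll} is responsible for two classical double exponential estimates. The first one concerns the growth of smooth solutions:
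\begin{equation}\label{growth}
\log(e+\|\nabla\theta(t)\|_\infty)\lesssim e^{Ct}\log(e+\|\nabla\theta_0\|_\infty).
\end{equation}
The second one concerns stability:
\begin{equation}\label{yud}
\|\tilde u(t)-u(t)\|_2\leq C(t)\bigl(\|\tilde u(0)-u(0)\|_2+\sqrt\nu\bigr)^{\exp(-Ct)} .
\end{equation}
See \cite{Y,Ch}, and \cite{CW,CDE,L,S} for versions in other norms. The exponent in \eqref{yud} can be replaced by $1$ if $u$ is Lipschitz.

Bahouri and Chemin \cite{BC} found a stationary solution for which the exponential decay of the exponent in \eqref{flow1} does occur. Denisov \cite{D2} perturbed it and obtained double exponential growth of the gradient on a long finite time interval, for data whose gradient is already large. He asked whether this growth can start from data of size one. Kiselev and \v Sver\'ak \cite{KS} showed that it can in a disc. On the torus, the question is open. Superlinear growth is known there for smooth data \cite{D1}, and exponential growth for $C^{1,\alpha}$ data \cite{Z}. The recent double exponential examples in the plane \cite{CZ,PMW} have infinite energy. For patches, double exponential merging was obtained in \cite{D3} with the help of an exterior strain.

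This suggests a natural question. Near a singular stationary solution, the particles converge and separate at a double exponential rate. Does the Euler dynamics inherit that rate? If it did, one could look for solutions that converge to the singular state double exponentially and sustain the scenario of \cite{D2} forever.

In this paper, we show that the answer is negative for every solution whose level sets have length $O(\rho)$ in each disc of radius $\rho$. At such a solution, we prove the following.
\begin{itemize}
\item If $\|\tilde\theta(0)-\theta(0)\|_1+\sqrt\nu\leq\varepsilon$, then
\[
\|\tilde\theta(t)-\theta(t)\|_2^2\leq\varepsilon\exp\bigl(C(1+t)\sqrt{\log(1/\varepsilon)}\bigr)
\]
(Theorem \ref{main}). So the exponent does not deteriorate with time.
\item The operator $\E_t$ is Lipschitz, and even differentiable, from $L^1$ to the dual of $C^\alpha$ (Theorems \ref{lip} and \ref{diff}).
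\item Any other solution stays at $L^1$ distance at least $c\exp(-Ct^2)$ (Corollary \ref{barrier}).
\end{itemize}
No symmetry or spectral information is used, and the perturbed solution is only assumed to be bounded.

{\bf Remark 1.} We do not settle the question of \cite{D2,KS}. We neither construct nor exclude a smooth solution on $\T$ that saturates \eqref{growth}. Our results improve \eqref{yud}, and they rule out one route to such a solution.

{\bf Remark 2.} Testing the difference of two solutions against solutions of an adjoint equation is Holmgren's classical method. Transport distances were applied to Yudovich's theory in \cite{L,S}. The proof of Lemma \ref{adj} follows that of the Plemelj--Privalov theorem \cite{M}. What we add is the observation that the adjoint equation is well behaved in H\"older spaces of arbitrarily small exponent, where \eqref{ll} costs very little.

\section{Singular solutions with regular level sets}

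For $0<r\leq1/e$, define
\[
K_r(\theta)=1+\sup\frac1{\rho r}\int_{B_\rho(z)}|\theta(y+h)-\theta(y)|\,dy,
\]
where the supremum is over $z\in\T$, $\rho\geq r$, and $|h|\leq r$. This number is finite for every bounded $\theta$. Taking $\rho=1/e$, we get
\begin{equation}\label{mod}
\|\theta(\cdot+h)-\theta\|_1\leq rK_r(\theta),\qquad |h|\leq r .
\end{equation}
Put $K(\theta)=\sup_rK_r(\theta)$. A solution will be called {\it Ahlfors regular} on $[0,T]$ if $\sup_{t\leq T}K(\theta(t))<\infty$.

If $\theta$ has bounded variation and $|D\theta|(B_\rho(z))\leq A\rho$ for all discs, then $K(\theta)\leq1+2A$. Thus $K$ is finite for every piecewise Lipschitz function that jumps across finitely many $C^1$ arcs. The arcs may cross or form corners and cusps. For a stationary or traveling solution of this kind, $K$ does not depend on time.

The basic example is the solution of Bahouri and Chemin,
\[
\theta^s(x,y)=\operatorname{sgn}x\cdot\operatorname{sgn}y,\qquad |x|,|y|<1/4 .
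\]
We call the lines on which it jumps the axes, and their four intersections the corners. The velocity $u^s$ is tangent to the axes and is Lipschitz away from the corners. Near the origin,
\begin{equation}\label{cross}
u^s(z)=\kappa\log(1/|z|)\,(x,-y)+v(z),\qquad \kappa=2/\pi,
\end{equation}
where $v$ is Lipschitz and tangent to the axes.

To see \eqref{cross}, use the polar angle $\phi$. We have $\Delta(xy\log|z|)=2\sin2\phi$, and the equation
\[
h''+4h=\operatorname{sgn}(\sin2\phi)-2\kappa\sin2\phi
\]
has a periodic $C^{1,1}$ solution because its right-hand side has no second harmonic. So $\Delta^{-1}\theta^s-\kappa xy\log|z|-|z|^2h(\phi)$ is harmonic near the origin.

There is also a large family of nonstationary examples. Their velocity is not Lipschitz at any time if $b_0(0)\neq0$.

\begin{lemma}\label{examples}
Let $\theta_0=\theta^sb_0$, where $b_0$ is Lipschitz on $\T$ and even in each variable. Then $\E_t\theta_0$ is Ahlfors regular on every finite interval $[0,T]$.
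\end{lemma}

\begin{proof}
The constants in this proof depend on $T$ and $b_0$. By symmetry and uniqueness, the axes are invariant and the corners are fixed. So $\theta=\theta^sb$, where $b$ is transported by the flow. Lemma \ref{flow}, applied backward in time, shows that $b(t)$ is bounded in $C^\gamma$ with $\gamma=e^{-LT}$. Off the axes, $u$ is $C^1$ in space and
\[
\nabla u(z)=b(z)\nabla u^s(z)+\int\nabla k(z-z')\,\theta^s(z')\bigl(b(z')-b(z)\bigr)dz' .
\]
The integral is bounded. Hence $\nabla u$ is bounded away from the corners. Near the origin,
\[
\nabla u=a\log(1/|z|)\operatorname{diag}(1,-1)+O(1),\qquad a=\kappa b_0(0).
\]
Assume $a\geq0$; otherwise exchange $x$ and $y$. Since $u_2(x,0)=0$, integration in $y$ gives $u_2=-y\bigl(a\log(1/|z|)+O(1)\bigr)$.

By Lemma \ref{flow}, a trajectory that comes close enough to the origin stays near it during all of $[0,T]$. Along such a trajectory, the differential of the flow and its inverse are bounded by
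\[
C\exp\Bigl(a\int_0^t\log(1/|z(s)|)\,ds\Bigr)\lesssim\frac{|y(0)|}{|y(t)|}\leq|y(t)|^{\gamma-1}.
\]
The last step uses Lemma \ref{flow} backward in time and the invariance of the axis. The other corners are treated in the same way. Along all remaining trajectories, the differential is bounded.

Therefore $|\nabla b(z,t)|\lesssim\operatorname{dist}(z,\text{axes})^{\gamma-1}$. The integral of this function over $B_\rho$ is $O(\rho^{1+\gamma})$, and the jumps on the axes contribute $O(\rho)$ to $|D\theta|(B_\rho)$.
\end{proof}

\section{The idea}

Let $\nu=0$. The difference $\delta=\tilde\theta-\theta$ satisfies
\[
\dot\delta+\tilde u\cdot\nabla\delta+(k*\delta)\cdot\nabla\theta=0 .
\]
We regard this as a linear equation for $\delta$. Its adjoint consists of the transport by $\tilde u$ and an integral operator that depends only on $\theta$. For a patch, that operator is a Cauchy-type integral over the boundary. It annihilates constants, so its norm on $C^\alpha$ is $O(K/\alpha)$ however small $\alpha$ is.

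The transport lowers the H\"older exponent of a test function. This does no harm, because a datum in $L^1$ can be paired with any bounded function. The Lipschitz estimate follows.

For long times, we ignore the scales below $\varepsilon=e^{-N}$. The transport then increases the $C^\alpha$ norm at the rate $\alpha N$, and the total rate is $\alpha N+K/\alpha$. Its minimum is of order $\sqrt{KN}$, whereas the energy method gives the rate $N$.

\section{The adjoint operator}

For $0<\alpha\leq1/2$, $0\leq r\leq1/e$, and a continuous function $\chi$, let
\[
[\chi]_{\alpha,r}=\sup_{z\neq z'}\frac{|\chi(z)-\chi(z')|}{(|z-z'|+r)^\alpha}.
\]
For $f$ with zero average, let
\[
\|f\|_{-\alpha,r}=\sup\Bigl\{\int f\chi:\ [\chi]_{\alpha,r}\leq1\Bigr\}.
\]
We omit $r$ when it is zero. The oscillation of $\chi$ is at most $[\chi]_{\alpha,r}$, so
\begin{equation}\label{l1}
\|f\|_{-\alpha,r}\leq\|f\|_1 .
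\end{equation}
Given a smooth function $g$, define
\[
\A_g\chi(z)=\int_{\T}\chi(y)\,k(y-z)\cdot\nabla g(y)\,dy .
\]
Since $\operatorname{div}k=0$, we have $\A_g1=0$. By Fubini's theorem,
\begin{equation}\label{fub}
\int\chi\,(k*f)\cdot\nabla g=\int f\,\A_g\chi .
\end{equation}

\begin{lemma}\label{adj}
Let $\|g\|_\infty\leq2$ and $A\geq1$. Suppose that
\begin{equation}\label{carl}
\int_{B_\rho(z)}|\nabla g|\leq A\rho\min\{1,\rho/r\}
\end{equation}
for all $z$ and $\rho$, where the minimum equals $1$ if $r=0$. Then
\[
[\A_g\chi]_{\alpha,r}\lesssim\frac A\alpha\,[\chi]_{\alpha,r},\qquad 0<\alpha\leq1/2 .
\]
\end{lemma}

\begin{proof}
Let $[\chi]_{\alpha,r}=1$. For any $z$ and $\rho$, split $B_\rho(z)$ into dyadic annuli of radii $\lambda=2^{-j}\rho$. By \eqref{carl},
\begin{equation}\label{near}
\int_{B_\rho(z)}\frac{|\chi(y)-\chi(z)|}{|y-z|}|\nabla g(y)|\,dy\lesssim A\sum_\lambda(\lambda+r)^\alpha\min\{1,\lambda/r\}\lesssim\frac A\alpha(\rho+r)^\alpha .
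\end{equation}

Fix $z,z'$ and put $h=|z-z'|$. Take a Lipschitz function $0\leq\eta\leq1$ that equals $1$ on $B_{2h}(z)$, vanishes outside $B_{4h}(z)$, and satisfies $|\nabla\eta|\leq1/h$. Using $\A_g1=0$, write
\begin{align*}
\A_g\chi(z)-\A_g\chi(z')
&=\int\bigl(\chi(y)-\chi(z)\bigr)\bigl(k(y-z)-k(y-z')\bigr)\cdot\nabla g\,dy\\
&=I_1+I_2-I_3+I_4,
\end{align*}
where
\begin{align*}
I_1&=\int(1-\eta)\bigl(\chi(y)-\chi(z)\bigr)\bigl(k(y-z)-k(y-z')\bigr)\cdot\nabla g\,dy,\\
I_2&=\int\eta\,\bigl(\chi(y)-\chi(z)\bigr)\,k(y-z)\cdot\nabla g\,dy,\\
I_3&=\int\eta\,\bigl(\chi(y)-\chi(z')\bigr)\,k(y-z')\cdot\nabla g\,dy,\\
I_4&=\bigl(\chi(z)-\chi(z')\bigr)\int\eta\,k(y-z')\cdot\nabla g\,dy .
\end{align*}

In $I_1$, the difference of the kernels is $O(h|y-z|^{-2})$. Since $\alpha\leq1/2$,
\[
|I_1|\lesssim A\sum_{j\geq1}2^{-j}(2^jh+r)^\alpha\lesssim A(h+r)^\alpha .
\]
The terms $I_2$ and $I_3$ are bounded by \eqref{near} with $\rho=5h$.

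In $I_4$, integrate by parts and use $\operatorname{div}k=0$. The integral becomes
\[
-\int g(y)\,k(y-z')\cdot\nabla\eta(y)\,dy.
\]
It is $O(1)$, because the support of $\nabla\eta$ has area $O(h^2)$ and $|y-z'|\geq h$ there. Thus $|I_4|\lesssim(h+r)^\alpha$.
\end{proof}

\section{The equation for the difference of two solutions}

We first smooth the reference solution. Let $m_\sigma(h)=\sigma^{-2}m(h/\sigma)$, where $m\geq0$ is smooth, is supported in the unit disc, and has integral one. For $0<\sigma\leq1/e$, put
\[
g=\theta*m_\sigma,\qquad u^\sigma=u*m_\sigma=k*g,\qquad K_\sigma=K_\sigma(\theta(t)).
\]

\begin{lemma}\label{moll}
The function $g$ satisfies \eqref{carl} with $A=CK_\sigma$, both for $r=\sigma$ and for $r=0$. Moreover, $\|g-\theta\|_1\lesssim\sigma K_\sigma$, and
\begin{equation}\label{res}
\dot g+u^\sigma\cdot\nabla g-\nu\Delta g=-R,\qquad \|R\|_1\lesssim K_\sigma\Bigl(\sigma\log\frac1\sigma+\frac\nu\sigma\Bigr).
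\end{equation}
The function $R$ is bounded and has zero average.
\end{lemma}

\begin{proof}
We have
\[
\nabla g(z)=\int\nabla m_\sigma(h)\bigl(\theta(z-h)-\theta(z)\bigr)dh.
\]
For $\rho\geq\sigma$, \eqref{carl} follows from the definition of $K_\sigma$. For $\rho<\sigma$, it follows from $\|\nabla g\|_\infty\lesssim1/\sigma$. The same formula with $m_\sigma$ or $\Delta m_\sigma$ in place of $\nabla m_\sigma$, together with \eqref{mod}, gives $\|g-\theta\|_1\lesssim\sigma K_\sigma$ and $\|\Delta g\|_1\lesssim K_\sigma/\sigma$.

Since $\dot g=-\operatorname{div}(u\theta)*m_\sigma$ and $\operatorname{div}u=0$,
\[
R(z)-\nu\Delta g(z)=\int\nabla m_\sigma(h)\cdot\bigl(u(z-h)-u^\sigma(z)\bigr)\bigl(\theta(z-h)-\theta(z)\bigr)dh .
\]
By \eqref{ll}, the difference of the velocities is $O(\sigma\log(1/\sigma))$. Now \eqref{mod} gives the bound on $R$. Every term on the left in \eqref{res} has zero average, so $R$ does too.
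\end{proof}

From now on, let $\delta=\tilde\theta-g$. Then $\tilde u-u^\sigma=k*\delta$. Subtracting \eqref{res} from \eqref{ns}, we get
\[
\dot\delta+\tilde u\cdot\nabla\delta-\nu\Delta\delta=R-(k*\delta)\cdot\nabla g .
\]
The right-hand side is bounded. Bounded solutions of a linear transport or advection--diffusion equation with a divergence-free log-Lipschitz drift are unique and are given by the characteristics (see \cite{DL,MB}).

Let $P_{s,t}\varphi(z)=\mathbb E\,\varphi(X_{s,t}(z))$ and $\langle f,\varphi\rangle=\int f\varphi$. Duhamel's formula and \eqref{fub} give, for every continuous $\varphi$,
\begin{equation}\label{duh}
\begin{split}
\langle\delta(t),\varphi\rangle=\langle\delta(0),P_{0,t}\varphi\rangle&+\int_0^t\langle R(s),P_{s,t}\varphi\rangle\,ds\\
&-\int_0^t\langle\delta(s),\A_{g(s)}P_{s,t}\varphi\rangle\,ds .
\end{split}
\end{equation}
This identity has no quadratic remainder. The nonlinearity enters only through $P_{s,t}$. By Lemma \ref{flow},
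\begin{align}
[P_{s,t}\varphi]_{\alpha,r}&\leq e^{\alpha L(t-s)\log(1/r)}[\varphi]_{\alpha,r},\qquad r>0,\label{p1}\\
[P_{s,t}\varphi]_{\alpha\exp(-L(t-s))}&\leq[\varphi]_\alpha .\label{p2}
\end{align}

\section{The stability estimate and the proof of the main theorem}

The following theorem applies to an arbitrary pair of bounded solutions.

\begin{theorem}\label{main}
Let $\theta$ solve \eqref{euler} and let $\tilde\theta$ solve \eqref{ns}. Suppose that
\[
\|\tilde\theta(0)-\theta(0)\|_1+\sqrt\nu\leq\varepsilon\leq1/e ,
\]
and put $K=\sup_{0\leq s\leq t}K_\varepsilon(\theta(s))$. Then, with an absolute constant $C$,
\begin{equation}\label{mainest}
\|\tilde\theta(t)-\theta(t)\|_2^2\leq\varepsilon\exp\Bigl(C(1+t)\sqrt{K\log(1/\varepsilon)}\Bigr).
\end{equation}
If $|\theta_0|=1$ almost everywhere and $|\tilde\theta(0)|\leq1$, the same bound holds for $\|\tilde\theta(t)-\theta(t)\|_1$.
\end{theorem}

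\begin{proof}
Let $N=\log(1/\varepsilon)\geq1$. If $K>N$, the right-hand side of \eqref{mainest} is at least $e^{C-1}$ and there is nothing to prove. So assume $K\leq N$, and take
\[
\sigma=r=\varepsilon,\qquad \alpha=\frac12\sqrt{K/N},\qquad \lambda=\alpha LN,\qquad D(s)=\|\delta(s)\|_{-\alpha,\varepsilon}.
\]

Apply \eqref{duh} at a time $\tau\leq t$ to all $\varphi$ with $[\varphi]_{\alpha,\varepsilon}\leq1$. By \eqref{l1}, \eqref{p1}, and Lemmas \ref{adj} and \ref{moll},
\[
e^{-\lambda\tau}D(\tau)\leq\|\delta(0)\|_1+\int_0^\tau\|R(s)\|_1\,ds+\frac{CK}\alpha\int_0^\tau e^{-\lambda s}D(s)\,ds .
\]
Here $\|\delta(0)\|_1\lesssim K\varepsilon$. Since $\nu\leq\varepsilon^2$, we also have $\|R\|_1\lesssim KN\varepsilon$. Gronwall's inequality gives
\begin{equation}\label{D}
D(t)\lesssim KN(1+t)\,\varepsilon\,e^{\lambda t+CKt/\alpha}\leq\varepsilon\,e^{C(1+t)\sqrt{KN}} .
\end{equation}

It remains to pass to a strong norm. At time $t$, write
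\[
\langle\theta,\tilde\theta-\theta\rangle=\langle g,\delta\rangle+\langle\theta-g,\delta\rangle+\langle\theta,g-\theta\rangle .
\]
We have $[g]_{\alpha,\varepsilon}\leq4\varepsilon^{-\alpha}\leq4e^{\sqrt{KN}}$, and the last two terms are $O(K\varepsilon)$. Therefore
\begin{equation}\label{pair}
|\langle\theta,\tilde\theta-\theta\rangle|\leq\varepsilon\,e^{C(1+t)\sqrt{KN}} .
\end{equation}
The $L^2$ norm of $\theta$ is conserved, and that of $\tilde\theta$ does not increase. Hence
\[
\|\tilde\theta-\theta\|_2^2=\|\tilde\theta\|_2^2-\|\theta\|_2^2-2\langle\theta,\tilde\theta-\theta\rangle\leq4\varepsilon+2|\langle\theta,\tilde\theta-\theta\rangle| ,
\]
which proves \eqref{mainest}.

Under the additional assumption, $|\theta|=1$ and $|\tilde\theta|\leq1$ at all times. Then $|\tilde\theta-\theta|=-\theta(\tilde\theta-\theta)$, and \eqref{pair} is the required $L^1$ bound.
\end{proof}

{\bf Remark 1.} On a fixed time interval, the right-hand side of \eqref{mainest} is $\varepsilon^{1-o(1)}$ as soon as $K_\varepsilon=o(\log(1/\varepsilon))$. This condition is weaker than Ahlfors regularity.

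{\bf Remark 2.} Take $\theta=\theta^s$ and $\tilde\theta(0)=\theta^s$. Then
\[
\|\tilde\theta(t)-\theta^s\|_1\leq\nu^{1/2-o(1)}\qquad\text{for}\quad t=o\bigl(\sqrt{\log(1/\nu)}\bigr).
\]
The exponent $1/2$ is the one for the heat equation. The estimate \eqref{yud} gives no information after a time of order $\log\log(1/\nu)$.

\section{The operator $\E_t$ is Lipschitz and differentiable}

In this section $\nu=0$, the solution $\theta$ is Ahlfors regular on $[0,T]$, and $K=\sup_{t\leq T}K(\theta(t))$. For a fixed time and a weaker norm, the exponential factor in \eqref{mainest} can be made independent of $\varepsilon$.

\begin{theorem}\label{lip}
For $0<\alpha\leq1/2$ and any datum $\tilde\theta_0$,
\[
\|\E_T\tilde\theta_0-\E_T\theta_0\|_{-\alpha}\leq\exp\Bigl(\frac{CKe^{LT}}\alpha\Bigr)\|\tilde\theta_0-\theta_0\|_1 .
\]
In particular, for $1<p<2$,
\[
\|\tilde u(T)-u(T)\|_p\leq C(p,K,T)\,\|\tilde\theta_0-\theta_0\|_1 .
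\]
\end{theorem}

\begin{proof}
Let $\beta(t)=\alpha e^{-L(T-t)}$ and $D(t)=\|\delta(t)\|_{-\beta(t)}$, with an arbitrary smoothing parameter $\sigma$. If $[\varphi]_{\beta(t)}\leq1$, then $[P_{s,t}\varphi]_{\beta(s)}\leq1$ by \eqref{p2}. Now \eqref{duh} and Lemmas \ref{adj} and \ref{moll}, with $r=0$, give
\[
D(t)\leq\|\tilde\theta_0-\theta_0\|_1+CK(1+T)\sigma\log(1/\sigma)+CK\int_0^t\frac{D(s)}{\beta(s)}\,ds .
\]
Apply Gronwall's inequality and let $\sigma\to0$. This proves the first statement.

For the second, take $\alpha=\min\{1/2,\,2/p-1\}$. Convolution with $k$ maps $L^{p'}$ into $W^{1,p'}\subset C^\alpha$. By duality, $\|k*f\|_p\lesssim_p\|f\|_{-\alpha}$.
\end{proof}

\begin{theorem}\label{diff}
Let $\|\theta_0\|_\infty\leq1$ and $0<\alpha\leq1/2$. There are a linear operator $\mathcal L_T$ with values in the dual of $C^\alpha$, and constants $c,C>0$ depending on $\alpha,K,T$, such that $\|\mathcal L_Tf\|_{-\alpha}\leq C\|f\|_1$ and
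\[
\|\E_T(\theta_0+f)-\E_T\theta_0-\mathcal L_Tf\|_{-\alpha}\leq C\|f\|_1^{1+c}
\]
for all $f$ with zero average and $\|f\|_\infty\leq1$.
\end{theorem}

\begin{proof}
The constants in this proof depend on $\alpha,K,T$. The symbol $o(1)$ refers to $\sigma\to0$ with $f$ fixed. Put $\varepsilon=\|f\|_1$ and $\tilde\theta(t)=\E_t(\theta_0+f)$, and keep $\beta(t)$ from the previous proof.

Let $\zeta=\zeta^\sigma$ be the bounded solution of the linear problem
\[
\dot\zeta+u\cdot\nabla\zeta+(k*\zeta)\cdot\nabla g=0,\qquad\zeta(0)=f .
\]
It exists by iteration along the characteristics, since $g$ is smooth. Let $Q_{s,t}$ denote composition with the flow of $u$. Then $\zeta$ satisfies \eqref{duh} with $Q$ in place of $P$ and with $R=0$. The previous proof gives $\|\zeta(T)\|_{-\alpha}\leq C\varepsilon$.

We next compare the two flows. By Theorem \ref{main}, $\|\tilde\theta-\theta\|_2^2\leq C\varepsilon^{1/2}$ on $[0,T]$. Hence
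\[
\|\tilde u-u\|_\infty\lesssim\|\tilde\theta-\theta\|_4\leq C\varepsilon^{1/8}.
\]
The distance $d$ between two trajectories of $u$ and $\tilde u$ that start at the same point satisfies $\dot d\leq Ld\log(1/d)+C\varepsilon^{1/8}$. So $d\leq C\varepsilon^{c_1}$ on $[0,T]$ for some $c_1>0$.

Let $[\varphi]_{\beta(t)}\leq1$ and $\psi_s=(P_{s,t}-Q_{s,t})\varphi$. Then $\|\psi_s\|_\infty\leq C\varepsilon^{2c}$, where $2c=c_1\beta(0)$. Also, $[\psi_s]_{\beta(s)}\leq2$. Interpolation gives
\[
[\psi_s]_{\beta(s)/2}\leq C\varepsilon^c .
\]
Subtracting the two versions of \eqref{duh}, we find
\begin{align*}
\langle\delta(t)-\zeta(t),\varphi\rangle=o(1)+\langle f,\psi_0\rangle&-\int_0^t\langle\delta,\A_g\psi_s\rangle\,ds\\
&-\int_0^t\langle\delta-\zeta,\A_gQ_{s,t}\varphi\rangle\,ds ,
\end{align*}
where the $o(1)$ term is uniform in $t$ and $\varphi$.

The proof of Theorem \ref{lip}, with $\alpha/2$ in place of $\alpha$, gives $\|\delta(s)\|_{-\beta(s)/2}\leq C\varepsilon+o(1)$. So, by Lemma \ref{adj}, the quantity $F(t)=\|\delta(t)-\zeta(t)\|_{-\beta(t)}$ satisfies
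\[
F(t)\leq C\varepsilon^{1+c}+o(1)+C\int_0^tF(s)\,ds .
\]
Therefore
\begin{equation}\label{lim}
\limsup_{\sigma\to0}\|\E_T(\theta_0+f)-\E_T\theta_0-\zeta^\sigma(T)\|_{-\alpha}\leq C\varepsilon^{1+c}.
\end{equation}

Finally, apply \eqref{lim} to $\mu f$ with $0<\mu<1$, and use that $\zeta^\sigma$ is linear in $f$. We obtain
\[
\limsup_{\sigma,\sigma'\to0}\|\zeta^\sigma(T)-\zeta^{\sigma'}(T)\|_{-\alpha}\leq C\mu^c .
\]
Since $\mu$ is arbitrary, the limit $\mathcal L_Tf=\lim_{\sigma\to0}\zeta^\sigma(T)$ exists. Now \eqref{lim} is the required estimate.
\end{proof}

\section{The double exponential scenario}

We return to the growth of the gradient, again with $\nu=0$. The first consequence of Theorem \ref{main} is that the scenario of \cite{D2} takes place near every smooth datum close to $\theta^s$. It needs no symmetry, and it lasts until the contraction in \eqref{cross} reaches a fixed power of the size of the perturbation.

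\begin{corollary}
There are absolute constants $c,C>0$ with the following property. Let $\theta_0$ be smooth, with $\|\theta_0\|_\infty\leq3/2$ and $\|\theta_0-\theta^s\|_1\leq\varepsilon\leq c$. Let
\[
0\leq t\leq\frac\pi2\log\log\frac1\varepsilon-C .
\]
Then there are smooth data $\theta_0'$, arbitrarily close to $\theta_0$ in $C^{1/2}$, such that
\[
\|\nabla\E_t\theta_0'\|_\infty\geq c\exp\bigl(e^{2t/\pi}\bigr)\,\|\nabla\theta_0'\|_\infty .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\theta^s$ as the reference solution. As in the proof of Theorem \ref{diff}, the velocity of $\E_s\theta_0$ differs from $u^s$ by at most $\eta=C\varepsilon^{1/8}$ for $s\leq t$.

Follow the particle that starts at $(0,y_0)$, where $y_0$ is a small absolute constant. As long as $|x|\leq y$ and $y\geq\eta^{1/4}$, formula \eqref{cross} gives
\[
\frac d{ds}\log\frac1y=\kappa\log\frac1y+O(1),\qquad \frac d{ds}\bigl(|x|y\bigr)\leq C|x|y+\eta .
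\]
Hence $e^{\kappa s}\leq\log(1/y)\leq Ce^{\kappa s}$ and $|x|y\leq\eta e^{Cs}$. For $s\leq t$, these bounds show that neither of the two conditions can fail.

The same is true for the particle that starts at $(0,-y_0)$. So the flow map $\Phi$ at time $t$ satisfies $|D\Phi(z_0)^{-T}\xi|\geq c\exp(e^{\kappa t})$ for some point $z_0$ and some unit vector $\xi$.

We finish with an argument of Koch \cite{K}. Let $M=\|\nabla\theta_0\|_\infty$. Take $b\in C_c^\infty(\mathbb R^2)$ with zero integral, $\nabla b(0)=\xi$, and $\|\nabla b\|_\infty\leq2$. Put
\[
\theta_0'=\theta_0\pm Mh\,b((z-z_0)/h).
\]
Then $\|\nabla\theta_0'\|_\infty\leq3M$. As $h\to0$, the solutions remain bounded in $C^1$ by \eqref{growth} and converge in $C^{1/2}$. So their flows converge in $C^1$.

Therefore the gradient at the image of $z_0$ tends to
\[
D\Phi(z_0)^{-T}\bigl(\nabla\theta_0(z_0)\pm M\xi\bigr).
\]
For one of the two signs, this vector has length at least $M|D\Phi(z_0)^{-T}\xi|$.
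\end{proof}

To run for a time $t$, this scenario requires the solution to be double exponentially close to the singular state. The second consequence of Theorem \ref{main} is that the Euler dynamics cannot produce such closeness at a comparable rate.

\begin{corollary}\label{barrier}
Let $\theta$ and $\tilde\theta$ solve \eqref{euler}. Put $a=\|\tilde\theta(0)-\theta(0)\|_2$ and $K=\sup_{t\leq T}K(\theta(t))$. Then
\[
\|\tilde\theta(T)-\theta(T)\|_1\geq a^4\exp\bigl(-CK(1+T)^2\bigr).
\]
In particular, no solution converges in $L^1$ at a double exponential rate to a different stationary or traveling solution with $K<\infty$.
\end{corollary}

\begin{proof}
Denote the left-hand side by $\varepsilon$. If $\varepsilon=0$, then $a=0$ by uniqueness. If $\varepsilon>1/e$, the bound is trivial because $a\leq2$. Otherwise, apply Theorem \ref{main} to the solutions $-\theta(T-t)$ and $-\tilde\theta(T-t)$. We get
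\[
a^2\leq\varepsilon\exp\Bigl(C(1+T)\sqrt{K\log(1/\varepsilon)}\Bigr)\leq\varepsilon^{1/2}\exp\bigl(C^2K(1+T)^2/2\bigr).\qedhere
\]
\end{proof}

The corollary also shows what double exponential convergence would require in general. If two different solutions satisfy $\|\tilde\theta(t)-\theta(t)\|_1\leq\exp(-e^{ct})$ for large $t$, then
\[
\sup_{s\leq t}K(\theta(s))\gtrsim t^{-2}e^{ct}
\]
for large $t$, and the same holds for $\tilde\theta$. So the level sets of both solutions must accumulate at an exponential rate.

These bounds concern the distance between solutions on the whole torus. They do not prevent a solution from creating small scales near a point while staying far from every regular stationary state. Whether that can lead to double exponential growth from smooth data remains open.

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri, J.-Y. Chemin, \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides, Arch. Rational Mech. Anal. 127 (1994), 159--181.

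\bibitem{Ch} J.-Y. Chemin, A remark on the inviscid limit for two-dimensional incompressible fluids, Comm. Partial Differential Equations 21 (1996), 1771--1779.

\bibitem{CZ} X. Chen, Z. Zhang, Double exponential growth for the Euler equation on the whole plane, arXiv:2611.11705.

\bibitem{CDE} P. Constantin, T. Drivas, T. Elgindi, Inviscid limit of vorticity distributions in the Yudovich class, Comm. Pure Appl. Math. 75 (2022), 60--82.

\bibitem{CW} P. Constantin, J. Wu, The inviscid limit for non-smooth vorticity, Indiana Univ. Math. J. 45 (1996), 67--81.

\bibitem{PMW} M. del Pino, M. Musso, J. Wei, Sadovskii dipoles and arbitrarily fast vorticity gradient growth, arXiv:2612.46662.

\bibitem{D1} S. Denisov, Infinite superlinear growth of the gradient for the two-dimensional Euler equation, Discrete Contin. Dyn. Syst. 23 (2009), 755--764.

\bibitem{D2} S. Denisov, Double exponential growth of the vorticity gradient for the two-dimensional Euler equation, Proc. Amer. Math. Soc. 143 (2015), 1199--1210.

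\bibitem{D3} S. Denisov, The sharp corner formation in 2D Euler dynamics of patches: infinite double exponential rate of merging, Arch. Ration. Mech. Anal. 215 (2015), 675--705.

\bibitem{DL} R. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

\bibitem{KS} A. Kiselev, V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, Ann. of Math. 180 (2014), 1205--1220.

\bibitem{K} H. Koch, Transport and instability for perfect fluids, Math. Ann. 323 (2002), 491--523.

\bibitem{L} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, J. Math. Pures Appl. 86 (2006), 68--79.

\bibitem{MB} A. Majda, A. Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press, 2002.

\bibitem{M} N. Muskhelishvili, Singular Integral Equations, Noordhoff, 1953.

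\bibitem{S} C. Seis, A note on the vanishing viscosity limit in the Yudovich class, Canad. Math. Bull. 64 (2021), 112--122.

\bibitem{Y} V. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\bibitem{Z} A. Zlato\v s, Exponential growth of the vorticity gradient for the Euler equation on the torus, Adv. Math. 268 (2015), 396--403.

\end{thebibliography}

\end{document}
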